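\documentclass[11pt]{amsart}
\usepackage{palatino,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\GG{{\mathbf G}}
\def\HH{{\mathbf H}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\mm{\overline{\mathcal{M}}}
\def\ss{\overline{\mathcal{S}}}
\def\bM{\overline{\mathbf{M}}}
\def\bS{\overline{\mathbf{S}}}
\def\thet{\overline{\Theta}_{\mathrm{null}}}
\def\Fil{\mathrm{Fil}}

\begin{document}
\title{The intermediate type of the even spin moduli space in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The moduli spaces of curves and of spin curves are defined over $\mathbb Z$ and $\mathbb Z[1/2]$ respectively, but their Kodaira classification, begun by Harris and Mumford \cite{HM}, has been carried out over $\mathbb C$. Characteristic zero enters twice. Lower bounds for the Kodaira dimension rest on the Reid--Tai criterion, which does not apply to automorphisms of order divisible by the characteristic. Upper bounds rest on general position arguments for special families of curves. In this paper we deal with both difficulties for the moduli space $\ss_g^+$ of stable even spin curves.

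Over $\mathbb C$, this space is of general type for $g\geq 9$ and uniruled for $g\leq 7$, cf. \cite{F}. Farkas and Verra proved that $\ss_8^+$ has Kodaira dimension zero, cf. \cite{FV1}, \cite{FV2}; see \cite{FV3} for recent work on pointed spin curves. These results use Ludwig's theorem \cite{Lud} that pluricanonical forms on $\ss_g^+$ extend to a resolution.

We work over an algebraically closed field $k$ of characteristic $p>2$. A rational pluricanonical form on a variety is \emph{regular} if it has no pole along any prime divisor of any normal birational model. The Kodaira dimension $\kappa$ is defined by the growth of the spaces of regular forms, cf. \cite{Luo}. It is a birational invariant, equal to the Kodaira dimension of a smooth projective model whenever there is one.

\begin{theorem}\label{spin8}
The Kodaira dimension of $\ss_8^+$ is zero in every characteristic $p\geq 7$. In characteristics $3$ and $5$ it is at most zero.
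\end{theorem}

In particular, $\ss_8^+$ is not separably uniruled for $p\geq 7$. Stable curves of genus $g$ can have automorphisms of order $p$ as soon as $p\leq 2g+1$, so Theorem \ref{spin8} covers the four wild primes $7,11,13,17$. Our second result gives the whole classification, under a bound on $p$ that does not depend on the genus:

\begin{theorem}\label{allg}
In every characteristic $p\geq 11$ one has
$$\kappa(\ss_g^+)=-\infty \mbox{ for } 2\leq g\leq 7,\qquad \kappa(\ss_8^+)=0,\qquad \kappa(\ss_g^+)=3g-3 \mbox{ for } g\geq 9.$$
The first assertion holds for all odd $p$.
\end{theorem}

We expect the same answer in all odd characteristics. We do not prove the lower bounds for $p=3,5$, nor for $p=7$ and $g\geq 9$, see Remark \ref{limits}.

The upper bound in genus $8$ is a statement about the moduli stack $\bS_8^+$:

\begin{proposition}\label{rigid}
For every odd $p$ and every $m\geq 1$, one has $h^0(\bS_8^+,mK)\leq 1$.
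\end{proposition}

For this we use the pencils on doubly elliptic $K3$ surfaces discovered in \cite{FV1}. The argument is arranged so that it needs neither the moduli theory of $K3$ surfaces, nor the irreducibility of the theta-null divisor, nor the stability of all members of the pencil.

For the lower bounds we start from the decomposition of the canonical class found in \cite{F}. Set
$$D_g:=11\lambda-\frac32\delta_0-7\sum_{i\geq 1}\delta_i\in \mathrm{Pic}(\bM_g)_{\mathbb Q}.$$
Multiplying a section $f$ of $mD_g$ by a power of the theta constant produces an $m$-canonical form $s_f$ on $\cS_g^+$, see Section 1. Most of the work goes into the following result:

\begin{theorem}\label{regular}
Suppose that $g\geq 8$ and $p\geq 11$, or that $g=8$ and $p=7$. Then all the forms $s_f$ are regular.
\end{theorem}

Along a divisor where the generic curve acquires stable reduction over a tame extension, the proof is a logarithmic variant of the arguments in \cite{HM} and \cite{Lud}. In the wild case, we bound the different of the extension in terms of the Jordan blocks of wild inertia acting on quadratic differentials. That Jordan blocks govern the discrepancies of a quotient by $\mathbb Z/p$ was shown by Yasuda \cite{Y}. Here we must allow arbitrary $p$-groups, whose actions need not be linearizable.

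\section{Spin curves and the divisor $\thet$ in characteristic $p$}

Stacks are written in boldface. The stack $\bS_g^+$ of stable even spin curves is smooth and proper over $\mathbb Z[1/2]$, and its boundary has relative normal crossings, cf. \cite{C}, \cite{J}. Hence both $\bS_g^+$ and its boundary divisors $A_i,B_i$ remain irreducible over $k$. We write $\alpha_i,\beta_i$ for the classes of these divisors and $\pi:\ss_g^+\to\mm_g$ for the forgetful map, which is finite of degree $2^{g-1}(2^g+1)$.

At a general point of $A_0$ the spin structure is a line bundle on the stable curve, and $\pi$ is \'etale. Along $B_0$ the map $\pi$ is simply ramified, and $B_0$ has degree $2^{g-2}(2^{g-1}+1)$ over $\Delta_0$. Thus $\pi^*\delta_0=\alpha_0+2\beta_0$, and away from the divisors $A_i,B_i$ with $i\geq1$ one has
\begin{equation}\label{can}
K_{\bS_g^+}\equiv \pi^*(13\lambda-2\delta_0)+\beta_0.
\end{equation}
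A regular $m$-canonical form on $\ss_g^+$ pulls back to a section of $mK_{\bS_g^+}$.

We define $\thet\subset\bS_g^+$ as the specialization to $k$ of the divisor of vanishing theta-nulls in characteristic zero. The formula for its class in \cite{F} specializes to the $\mathbb Q$-linear equivalence
\begin{equation}\label{theta}
4\lambda\equiv 16\thet+\alpha_0+8\sum_{i\geq1}\beta_i.
\end{equation}
By semicontinuity, $h^0(\eta)\geq 2$ at every point of $\thet$. Hence $\thet$ contains neither $A_0$ nor $B_0$. Indeed, each of these contains a chain of genus one curves, one of them nodal, on all of which the spin structure has no sections.

Let $m$ be sufficiently divisible, and let $\vartheta$ be a section of $2m\lambda$ with divisor $m(8\thet+\frac12\alpha_0+4\sum_{i\geq 1}\beta_i)$. If $\delta$ is the total boundary class, then
\begin{equation}\label{logcan}
K_{\bM_g}+\delta\equiv 13\lambda-\delta=2\lambda+D_g+\frac12\delta_0+6\sum_{i\geq1}\delta_i.
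\end{equation}
So for $f\in H^0(\bM_g,mD_g)$, the product $s_f:=\vartheta\cdot\pi^*f$ is an $m$-canonical form on $\cS_g^+$.

\begin{lemma}\label{big}
The class $D_8$ is $\mathbb Q$-effective, and $D_g$ is big for $g\geq 9$.
\end{lemma}
\begin{proof}
By semicontinuity we may work over $\mathbb C$. We use effective classes $a\lambda-\sum b_i\delta_i$ from \cite{EH}, Theorems 1 and 2. For $g=8$ and for odd $g$, the Brill--Noether divisor gives
$$a=g+3,\qquad b_0=(g+1)/6,\qquad b_i=i(g-i).$$
For $g=2n-2\geq10$, the Petri divisor gives
$$a=6n^2+n-6,\qquad b_0=n(n-1),\qquad b_i\geq b_1=(2n-3)(3n-2).$$
In all cases $b_i/b_0\geq 14/3$ for $i\geq1$ and $a/b_0\leq 22/3$. The last inequality is strict for $g\geq9$. The lemma follows since $\lambda$ is big.
\end{proof}

\begin{proposition}\label{small}
For $2\leq g\leq7$ and all odd $p$, no positive multiple of $K_{\bS_g^+}$ is effective.
\end{proposition}
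\begin{proof}
A general curve of genus $g$ moves in a very ample linear system on a smooth surface $S$, as in the table below. In genus $7$ the surface is a linear section of the spinor tenfold. These descriptions hold in any characteristic; for $g=6,7$ see \cite{M1}, \cite{M2}.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$g$ & $S$ & $C$ & $R\cdot\lambda$ & $R\cdot\delta_0$\\ \hline
2 & $\PP^1\times\PP^1$ & $\OO(2,3)$ & 2 & 20\\
3 & $\PP^2$ & $\OO(4)$ & 3 & 27\\
4 & $\PP^1\times\PP^1$ & $\OO(3,3)$ & 4 & 34\\
5 & quartic del Pezzo & $-2K_S$ & 5 & 40\\
6 & quintic del Pezzo & $-2K_S$ & 6 & 47\\
7 & $K3$ of degree 12 & $\OO(1)$ & 8 & 60
\end{tabular}
\end{center}
Each system has a member with an ordinary node. For $g\leq6$ take a reducible member. For $g=7$ use that the second fundamental form of the tenfold, which consists of Pfaffians, contains a form that is nondegenerate on a general plane. As $p\neq2$, a general pencil $R$ is therefore a Lefschetz pencil. Its members have no separating nodes because $K_S+C$ is globally generated. Its invariants are $\chi(\OO_S)+g-1$ and $c_2(S)+C^2+4g-4$, as listed.

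By (\ref{can}),
$$\frac{R\cdot\pi_*K}{\deg\pi}=13R\cdot\lambda-\Bigl(2-\frac{2^{g-1}+1}{2^{g+1}+2}\Bigr)R\cdot\delta_0.$$
This is negative in all six cases; for $g=7$ it equals $-38/43$. Since $R$ passes through a general point of $\mm_g$, the result follows.
\end{proof}

Granting Proposition \ref{rigid} and Theorem \ref{regular}, we can deduce the main results.

\vskip 4pt
\noindent\emph{Proof of Theorems \ref{spin8} and \ref{allg}.} The upper bounds are Propositions \ref{small} and \ref{rigid}. In the range of Theorem \ref{regular}, the map $f\mapsto s_f$ embeds $H^0(\bM_g,mD_g)$ in the space of regular $m$-canonical forms. Lemma \ref{big} then gives the lower bounds. \hfill$\Box$

\section{Spin curves of genus $8$}

In this section we prove Proposition \ref{rigid}; here $p$ is any odd prime. Let $V:=k^6$ and $\GG:=G(2,V)\subset\PP(\wedge^2V)$. Let $\HH:=G(8,\wedge^2V)$, a variety of dimension $56$ with Pl\"ucker class $\mathfrak h$. We put $C_W:=\PP(W)\cap\GG$ for $W\in\HH$, and denote by $\HH^\circ$ the open set where $C_W$ is an at worst nodal curve. Such a curve is canonically embedded, so it is stable of genus $8$ with no separating node. This is Mukai's model of $\mm_8$, cf. \cite{M1}.

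\begin{lemma}\label{mukai}
The complement of $\HH^\circ$ has codimension at least $2$, and the moduli map $\HH^\circ\to\bM_8$ is smooth. The classes $\lambda$ and $\delta_0$ pull back to $9\mathfrak h$ and $66\mathfrak h$.
\end{lemma}
\begin{proof}
The pairs $(x,W)$ such that $\PP(W)$ meets $\GG$ non-transversally at $x$ form an irreducible variety of dimension $55$. For a general pair, $x$ is a node of $C_W$, because a $2\times2$ minor is nondegenerate on a general plane in $T_x\GG=\mathrm{Hom}(k^2,k^4)$. This proves the first claim. The last one is read off from a general pencil on a $K3$ section of $\GG$.

For $C=C_W$ we have $N_{C/\GG}=\omega_C^{\oplus7}$ and an exact sequence
$$T_W\HH=H^0(N_{C/\GG})\to \mathrm{Ext}^1(\Omega_C,\OO_C)\to H^1(T_{\GG|C})\to H^1(N_{C/\GG})\to0.$$
It is thus enough to show that $h^1(T_{\GG|C})\leq7$.

Let $E$ be the dual tautological bundle. For $1\leq j\leq4$ the bundle $\mathrm{Sym}^aE(-j)$ is acyclic, being the direct image of a line bundle on the flag variety $F(1,2;V)$ that has degree $-j$ on the fibres $\PP^4$ over $\PP(V)$. By Serre duality, $E(-j)$ is acyclic for $1\leq j\leq 6$, and $\mathrm{Sym}^2E(-j)$ is acyclic for $1\leq j\leq7$. The sequence
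$$0\to\OO_{\GG}\oplus\mathrm{Sym}^2E(-1)\to E\otimes V\to T_{\GG}\to0$$
gives $H^{i+1}(T_\GG(-i))=0$ for $0\leq i\leq5$, and $h^7(T_\GG(-6))=1$. Moreover $h^8(T_\GG(-7))=h^0(\Omega_\GG(1))=0$. The Koszul resolution of $\OO_C$ now yields $h^1(T_{\GG|C})\leq\binom76=7$.
\end{proof}

Let $Y\to\HH$ be the normalization of $\HH$ in the \'etale cover formed by the even theta-characteristics of the smooth curves $C_W$. The part $Y^\circ$ lying over $\HH^\circ$ maps to $\ss_8^+$. We denote by $\Theta_Y$ and $B_Y$ the closures of the pull-backs of $\thet$ and $B_0$. By (\ref{theta}) and Lemma \ref{mukai},
\begin{equation}\label{thetaY}
16\Theta_Y\equiv-30\mathfrak h+2B_Y.
\end{equation}
Both divisors are $\mathbb Q$-Cartier on $Y^+:=Y^\circ\cup Y^{\mathrm{et}}$, where $Y^{\mathrm{et}}$ is the \'etale locus of $Y\to\HH$. The smoothness in Lemma \ref{mukai} shows that $B_Y$ is disjoint from $Y^{\mathrm{et}}$. It also shows that $C_W$ is smooth at a general point $(W,\eta)$ of any component of $\Theta_Y$.

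At such a point choose a pencil $\langle s_0,s_1\rangle\subset H^0(\eta)$. The relation among $s_0^2,s_0s_1,s_1^2$ is a rank $3$ quadric containing $C_W$. Its vertex $\PP(W_0)\cong\PP^4$ cuts out twice the base divisor of the pencil. Since $\GG$ is arithmetically Cohen--Macaulay, this quadric is the restriction of a quadric $\widetilde Q\supset\GG$. Any such quadric has equation $x\wedge x\wedge\omega=0$ with $\omega\in\wedge^2V$, and has rank $6$, $10$ or $15$, according as $\omega$ has rank $2$, $4$ or $6$.

\begin{lemma}\label{smoothQ}
At a general point of each component of $\Theta_Y$, the quadric $\widetilde Q$ is smooth.
\end{lemma}
\begin{proof}
Suppose $\widetilde Q$ has rank $\rho=10$ (respectively $6$), and let $N$ be its kernel. These quadrics depend on $13$ (respectively $8$) parameters. The scheme $\PP(N)\cap\GG$ is a smooth quadric in $\PP^4$ (respectively a Schubert variety of dimension $5$ in $\PP^8$).

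Set $j:=\dim(W\cap N)$. Since $\PP(W\cap N)\cap\GG\subset\PP(W_0)\cap C_W$ is finite, we have $j\leq2$ (respectively $j\leq4$). The image of $W$ in $\wedge^2V/N$ has dimension $8-j$ and a radical of dimension $5-j$, so $5-j\leq\rho-8+j$. Thus $j=2$ (respectively $j=4$), and $\PP(W\cap N)$ meets $\GG$.

For fixed $\widetilde Q$, the subspaces $W$ with this value of $j$ on which $\widetilde Q$ has rank $3$ form an irreducible variety of codimension $8+6$ (respectively $8+1$). In both cases the pairs $(\widetilde Q,W)$ depend on $55$ parameters.

For a general such pair, $\PP(W\cap N)\cap\GG$ is reduced by Bertini's theorem. Let $x$ be one of its points. The affine tangent space to $\GG$ at $x$ has image of dimension $5$ (respectively $3$) in $\wedge^2V/N$. The image of $W_0$ is a general isotropic subspace of dimension $3$ (respectively $1$), so the two images meet trivially. Hence $\PP(W_0)\cap\GG$ is reduced at $x$, and is not twice a divisor on $C_W$. The pairs that arise from theta-characteristics therefore depend on at most $54$ parameters, whereas $\dim\Theta_Y=55$.
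\end{proof}

\begin{proposition}\label{pencil}
Through a general point of each component of $\Theta_Y$ there passes a complete curve $\Gamma\subset Y^+$ with $\Gamma\cdot\Theta_Y<0$.
\end{proposition}
\begin{proof}
For a smooth $\widetilde Q$, the subspaces $W$ on which it has rank $3$ form one orbit of $SO(\widetilde Q)$, of dimension $41$. The pairs $(\widetilde Q,W)$ thus form an irreducible variety of dimension $14+41=55$. By Lemma \ref{smoothQ}, we may take our pair to be general in it. As $4+8<13=\dim\widetilde Q$, the vertex $\PP(W_0)$ then misses $\GG$. So $\eta$ is cut out by the ruling of $\widetilde Q\cap\PP(W)$.

Following \cite{FV1}, choose a general $9$-dimensional space $W'$ with $W\subset W'\subset W_0^\perp$. Projection from $\PP(W_0)$ gives a finite map
$$\varphi:S:=\PP(W')\cap\GG\longrightarrow Q_0\subset\PP(W'/W_0)=\PP^3$$
onto a smooth quadric. A general pencil of planes containing $\PP(W/W_0)$ as a member defines a line in $\HH$. Its members are the preimages of a pencil of conics on $Q_0$, exactly two of which are singular. The preimage of a smooth conic carries the square root $\varphi^*\OO_{\PP^1}(1)$ of its dualizing sheaf. This lifts the line to a curve $\Gamma\subset Y$ through $(W,\eta)$.

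Since $p\neq2$, an invertible square root of the dualizing sheaf deforms uniquely with the curve, whatever the singularities of the curve. So the points of $\Gamma$ corresponding to smooth conics lie in $Y^{\mathrm{et}}$.

For the two remaining points, we claim that a general $\PP^r\subset\widetilde Q$ is transverse to $\GG$ when $r=5,6$. The spaces $\PP^r$ through $x\in\GG$ correspond to isotropic $r$-dimensional subspaces of $T_x\widetilde Q$. Lying in a given hyperplane imposes $r$ conditions on these, and the hyperplanes containing $T_x\GG$ form a $\PP^4$. The non-transverse pairs $(x,\PP^r)$ therefore have codimension at least $r-4$ in the incidence variety. This exceeds the dimension $r-5$ of a general intersection, which proves the claim.

Our configuration of linear spaces is general in its $SO(\widetilde Q)$-orbit. So the preimage of each singular conic is a union of two smooth curves meeting transversally at $\deg(\GG)/2=7$ points, and $\varphi$ is \'etale at these points. Hence $\Gamma\subset Y^+$, and each of the two members contributes $7$ to the intersection with $\delta_0=\alpha_0+2\beta_0$. It follows that $2\Gamma\cdot B_Y\leq14$, and (\ref{thetaY}) gives $\Gamma\cdot\Theta_Y\leq-1$.
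\end{proof}

\noindent\emph{Proof of Proposition \ref{rigid}.} We may take $m$ sufficiently divisible, and choose $0\neq f\in H^0(mD_8)$. By Lemma \ref{mukai}, $f$ pulls back to a nonzero constant on $\HH^\circ$. By (\ref{can}) and (\ref{logcan}), the divisor of $s_f\in H^0(mK)$ equals $8m\thet+\pi^*\mathrm{div}(f)$ away from $A_i,B_i$ with $i\geq1$. So for $0\neq s\in H^0(mK)$, the function $u:=s/s_f$ on $Y$ has poles only along $\Theta_Y$.

Suppose $u$ has a pole, and let $c>0$ be minimal with $\mathrm{div}(u)+c\Theta_Y\geq0$. Some component of $\Theta_Y$ does not occur in this divisor. Intersecting with the corresponding curve $\Gamma$ contradicts Proposition \ref{pencil}. Thus $u$ is regular on the projective scheme $Y$, and $s/s_f$ is constant. \hfill$\Box$

\section{Pluricanonical forms and stable reduction}

We now begin the proof of Theorem \ref{regular}, so $g\geq8$. Fix a prime divisor on a normal model of $\ss_g^+$, with normalized valuation $v$. Let $\OO_F$ be the strict henselization of its local ring, and $F$ the fraction field.

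Let $L/F$ be the minimal Galois extension over which the generic curve has a stable model $\mathcal X\to\mathrm{Spec}\,\OO_L$. We extend $v$ to $L$, so that a uniformizer $\varpi$ has $v(\varpi)=1/e$. The group $G:=\mathrm{Gal}(L/F)$ acts trivially on the residue field $k_L$. It acts faithfully on the special fibre $X$, because the classifying map to an \'etale chart of $\bM_g$ is invariant under the kernel of this action. We have $G=P\rtimes\langle\tau\rangle$, where $P$ is a $p$-group and $\tau$ has order $r$ prime to $p$. We put $e_0:=e/r$, which is a power of $p$.

Let $\Omega_F$ and $\Omega_L$ be the modules of differentials of $\OO_F$ and $\OO_L$ over $k$, with logarithmic poles at the closed point. They are free of rank $3g-3$. Consider the two $G$-stable sublattices of full rank
$$N:=\Omega_F\otimes\OO_L\subset\Omega_L,\qquad M:=H^0(\mathcal X,\omega^{\otimes2})\subset\Omega_L,$$
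the second being the pull-back of $\Omega_{\bM_g}(\log\delta)$. Choose a basis $(\epsilon_i)$ of $N$ and elements $c_i\in L^*$ such that $(c_i\epsilon_i)$ is a basis of $M$. We call the numbers $a_i:=v(c_i)$ the \emph{weights}, and set $a:=\sum a_i$.

For a node $x$ of $X$, let $\ell_x>0$ be the valuation of its smoothing parameter. Put $\gamma_x:=6$ if $x$ is separating, and $\gamma_x:=1/2$ otherwise. By (\ref{logcan}), the order of $s_f$ along our divisor satisfies
\begin{equation}\label{order}
\frac{\mathrm{ord}(s_f)}m+1=a+\sum_x\gamma_x\ell_x+\frac{v(\vartheta)+v(f)}m,\qquad v(\vartheta),\ v(f)\geq0.
\end{equation}
We must show that the right hand side is at least $1$.

For the normalization $Z$ of a component of $X$, let $B_Z$ be the set of points lying over nodes, and put $V_Z:=H^0(Z,2K_Z+B_Z)$. Taking residues gives a $G$-equivariant exact sequence
\begin{equation}\label{residue}
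0\longrightarrow\bigoplus_ZV_Z\longrightarrow\overline M:=H^0(X,\omega_X^{\otimes2})\longrightarrow k_L^{\mathrm{Sing}(X)}\longrightarrow0.
\end{equation}

\begin{proposition}\label{tame}
If $P=1$, then $\mathrm{ord}(s_f)\geq0$. This holds for every odd $p$.
\end{proposition}
\begin{proof}
Here $N=\Omega_L$, so all weights are non-negative.

Suppose first that $G=1$, so that $a$ and the $\ell_x$ are integers. If $X$ is smooth, then $M$ consists of forms without poles and $a\geq1$. If $X$ is singular, then $\sum\gamma_x\ell_x\geq1$ unless $X$ has a single node, which is non-separating with $\ell_x=1$. In that case the limit spin curve lies on $A_0$, because $\pi$ ramifies along $B_0$. Then $v(\vartheta)\geq m/2$, and we are done.

Now let $\tau\neq1$, and let $\zeta$ be the residue of $\tau(\varpi)/\varpi$. The \emph{age} of a representation on which $\tau$ has eigenvalues $\zeta^{b_i}$, with $0\leq b_i<e$, is $\sum b_i/e$. The eigenvalues on $\overline M$ are $\zeta^{ea_i}$, so $a\geq\mathrm{age}(\overline M)$. Assume for a contradiction that
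\begin{equation}\label{junior}
\mathrm{age}(\overline M)+\sum\gamma_x\ell_x<1.
\end{equation}

We use three observations. First, if $\tau$ cyclically permutes $n$ summands of dimension $q$, they contribute at least $q(n-1)/2$ to the age. Second, if $\tau^i$ fixes a node $x$ and acts with order $n$ on its smoothing parameter, then $in\ell_x\in\mathbb Z$. Third, if $\tau$ preserves a component $Z$, of genus $h$, then as representations
$$V_Z=H^0(2K_Z)-H^1(2K_Z)+\bigoplus_{y\in B_Z}T_y^\vee Z.$$
For $h=1$ this reads $V_Z=\xi^2+\xi\otimes(k_L^{B_Z}-1)$, where $\xi$ is the eigenvalue on $H^0(K_Z)$. For $h=0$ one has $H^1(2K_Z)=1+\xi+\xi^{-1}$, where $\tau$ acts as the rotation by $\xi$.

\emph{Step 1: $\tau$ fixes all nodes.} Otherwise, by (\ref{residue}) and (\ref{junior}), it interchanges two nodes $x,x'$ and fixes the others, and $\bigoplus V_Z$ has age less than $1/2$. Then $\tau^2$ fixes all nodes and preserves all components. We claim that $\tau^2$ is trivial on each component $Z$ through $x$.

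If $\tau(Z)\neq Z$, then $V_Z=0$, so $Z$ is a $3$-pointed line. Were $\tau^2$ nontrivial on $Z$, its image would be a nodal tail of genus one, and $\tau$ would move two orbits of nodes.

If $\tau(Z)=Z$, then $B_Z$ contains an orbit of size $2$ or $4$, and the bound on the age forces $h\leq1$. For $h=0$, an orbit of size $4$ would give the eigenvalue $-1$ on $V_Z$. For $h=1$, both $-\xi$ and $\xi^2$ occur in $V_Z$; since the order of $\xi$ divides $4$ or $6$, we get $\xi=-1$. This proves the claim.

Thus $\ell_x+\ell_{x'}=2\ell_x\geq1$. Together with the age $1/2$ coming from $\{x,x'\}$, this contradicts (\ref{junior}).

It follows that $\tau$ preserves every component. The only alternative is that $X$ consists of two components interchanged by $\tau$, and then $\dim V_Z\geq g-2$, so the age is at least $1$.

\emph{Step 2: the components on which $\tau$ has order $n>1$.} If $\tau$ acts as an involution on $Z$ and swaps the two branches of a node $x$, then $\gamma_x\ell_x\geq1/2$.

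Let $h\geq2$. By \cite{HM} Section 1, the age of $H^0(2K_Z)$ is at least $1$, with three exceptions: the hyperelliptic involution in genus $2$ (age $0$), a bielliptic involution in genus $2$, and the hyperelliptic involution in genus $3$ (both of age $1/2$). This applies here since tame actions lift to characteristic zero. Each orbit of an involution in $B_Z$ adds $1/2$. As $g>3$, the curve $Z$ is a tail of genus $2$, with $n=2$ and age $1/2$.

Let $h=1$. If $\tau$ swaps two branches, then $\#B_Z\geq3$ and $V_Z$ contains $\xi^2,\xi,-\xi$. Either these give age at least $1$, or else $n=2$ and the node supplies the missing $1/2$. So $B_Z$ is fixed pointwise and $V_Z=\xi^2+(\#B_Z-1)\xi$. Then $Z$ is an elliptic tail, or a \emph{bridge} with $\#B_Z=2$, $n\in\{2,4\}$ and age at least $1-1/n$.

Let $h=0$. Then $n=2$. If $B_Z$ has $q_1$ fixed points and $q_2$ pairs, the contribution to (\ref{junior}) is at least $(q_1+q_2-2)/2+q_2/2$. Hence $q_1=q_2=1$, and we have a nodal tail of genus one.

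\emph{Step 3.} Suppose one of these components contains a separating node $x$. Two tails of genus one cannot meet. So the orders of $\tau$ on the two branches at $x$ have least common multiple at most $6$, and $\gamma_x\ell_x\geq1$, unless one branch lies on a bridge with $n=4$. In that case the left side of (\ref{junior}) is at least $3/4+6/12$.

Otherwise $\tau$ is nontrivial on exactly one component, a bridge with two non-separating nodes. Both have $\ell_x\geq1/n$, so the left side of (\ref{junior}) is at least $1-1/n+1/n$. This final contradiction finishes the proof.
\end{proof}

\section{The wild case}

From now on $P\neq1$. By (\ref{order}), it suffices to prove that $a\geq1$. The new feature is that $N\neq\Omega_L$, so weights can be negative.

We normalize lengths so that $\OO_L/(c)$ has length $v(c)$, and let $d>0$ be the length of $\Omega_L/N$. The different of $L/F$ then has valuation $d+1-1/e$.

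\begin{lemma}\label{negative}
The negative weights have sum at least $-d$. Their number is at most $\log_p\#P$, and at most $e_0d$. Moreover $e_0d$ is an integer.
\end{lemma}
\begin{proof}
The module $(M+N)/N=\bigoplus_{a_i<0}\OO_L/(c_i^{-1})$ embeds in $\Omega_L/N$. The relative logarithmic differentials vanish for a tame extension, and form a nonzero cyclic module for a ramified extension of degree $p$. So $\Omega_L/N$ is generated by $\log_p\#P$ elements. Since $L/L^\tau$ is tame, $\Omega_L/N$ is defined over $\OO_{L^\tau}$. Its cyclic summands therefore have lengths in $\frac1{e_0}\mathbb Z$.
\end{proof}

Let $\mathcal H$ be the $\OO_L$-algebra of functions $G\to\OO_L$ spanned by the functions $\sigma\mapsto\sigma(y)$, for $y\in\OO_L$. We say that $\phi:G\to k_L$ has \emph{cost at most $s$} if it has a lift $\tilde\phi:G\to\OO_L$ such that $c\tilde\phi\in\mathcal H$ for some $c\in L^*$ with $v(c)\leq s$. These functions form a vector space. Constants have cost at most $0$, and costs are subadditive under products.

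\begin{lemma}\label{cost}
Suppose $\phi$ has cost at most $s$, and $\phi_{|P}$ is nonzero exactly at the identity. Then $s\geq d+1-1/e_0$. In particular $s\geq1$.
\end{lemma}
\begin{proof}
The residue of $\sigma(\varpi)/\varpi$ is a character $\chi$ of $G$ with kernel $P$ and cost at most $1/e$. So $\psi:=\phi\cdot(1+\chi+\cdots+\chi^{r-1})$ is nonzero exactly at the identity of $G$, and $c\tilde\psi\in\mathcal H$ for some lift $\tilde\psi$ and some $c$ with $v(c)\leq s+(r-1)/e$.

Let $\mathfrak d$ generate the different. Since $\mathrm{Tr}(y/\mathfrak d)\in\OO_F$ for all $y\in\OO_L$, the sum $\sum_\sigma c\tilde\psi(\sigma)/\sigma(\mathfrak d)$ is integral. Its term at $\sigma=1$ has strictly smaller valuation than the others. Hence $v(c)\geq v(\mathfrak d)=d+1-1/e$, which is the first claim. The second follows from $e_0d\geq1$.
\end{proof}

Functions of small cost come from matrix coefficients. Let $\Fil^t\subset\overline M$ be spanned by the classes of the $c_i\epsilon_i$ with $a_i\geq t$. Since $N$ has a $G$-invariant basis, $\sigma(\epsilon_i)=\sum_lh_{li}(\sigma)\epsilon_l$ with $h_{li}\in\mathcal H$. Thus
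$$\sigma(c_i\epsilon_i)=\frac{\sigma(c_i)}{c_i}\sum_l\frac{c_i}{c_l}h_{li}(\sigma)\,c_l\epsilon_l.$$
For $\sigma\in P$, the factor $\sigma(c_i)/c_i$ has residue $1$. So the filtration is $P$-stable, and the $(l,i)$ matrix coefficient of $\overline M$ agrees on $P$ with a function of cost at most $a_l-a_i$.

By a \emph{piece} we mean a subquotient $U=M'/M''$ of $\overline M$, together with a subgroup $H\subset P$ preserving $M'$ and $M''$. We write $Q$ for the image of $H$ in $GL(U)$. The induced filtration on $U$ has some of the $a_i$ as its weights. We introduce the following quantities.
\begin{itemize}
\item $\Sigma(U)$ is the sum of the absolute values of the weights of $U$, and $\Sigma^+(U)$ is the sum of the positive ones.
\item $w(U)$ is the least cost of a function whose restriction to $H$ is nonzero exactly on the kernel of $H\to Q$.
\item For $1\neq\sigma\in Q$, the number $j(\sigma)\geq0$ is maximal such that $(\sigma-1)\Fil^tU\subset\Fil^{t+j(\sigma)}U$ for all $t$.
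\end{itemize}

Let $\mathcal F_s(U)$ be the span of the functions $\sigma\mapsto u^*(\sigma u)$ on $Q$, where $u\in\Fil^tU$ and the functional $u^*$ vanishes on $\Fil^{>t+s}U$, for some $t$. This space is stable under left and right translations. Lifting $u$ and extending $u^*$ to $\overline M$, we see that its elements agree on $H$ with functions of cost at most $s$.

For each $\sigma\neq1$ there is $\phi_\sigma\in\mathcal F_{j(\sigma)}(U)$ with $\phi_\sigma(\sigma)\neq\phi_\sigma(1)$. The product of the functions $\phi_\sigma-\phi_\sigma(\sigma)$ shows that
\begin{equation}\label{wj}
w(U)\leq\sum_{1\neq\sigma\in Q}j(\sigma).
\end{equation}

\begin{lemma}\label{jordan}
Let $1\neq\sigma\in Q$ have Jordan blocks of sizes $n_1\geq n_2\geq\cdots$ on $U$. Put $r_l:=\mathrm{rk}(\sigma-1)^l$ and $\beta(\sigma):=\sum_i\lfloor n_i^2/4\rfloor$.
\begin{enumerate}
\item One has $\Sigma(U)\geq\beta(\sigma)j(\sigma)$.
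\item If $U$ has at most $q$ negative weights, then $\Sigma^+(U)\geq j(\sigma)\sum_{l\geq1}\max(r_l-q,0)$.
\item If $U$ has at most two negative weights and $n_1\geq9$, then $\Sigma^+(U)\geq\beta(\sigma)j(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $j=j(\sigma)$. Since $(\sigma-1)^l$ maps $\Fil^tU$ into $\Fil^{t+lj}U$, the weights of $U$ satisfy
$$r_l\leq\#\{a_i<t\}+\#\{a_i\geq t+lj\}.$$
Taking $t=0$ and summing over $l$ gives (2). For $l=2i+1$, integrate over $-(i+1)j<t<-ij$ and sum over $i\geq0$. This gives $j\sum_{l\ \mathrm{odd}}r_l\leq\Sigma(U)$, which is (1).

For (3), keep the terms with $l\leq n_1-2$ in (2), and charge the subtracted $2$ to the first block. That block contributes $\binom{n_1-2}2\geq\lfloor n_1^2/4\rfloor$. Any other block contributes $\binom{n_i}2$, or $\binom{n_i}2-1$ if $n_i=n_1$. In both cases this is at least $\lfloor n_i^2/4\rfloor$.
\end{proof}

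We now cut $\overline M$ into pieces by refining (\ref{residue}) to a flag.

\emph{Components.} Order the summands $V_Z$. Each is then a piece, with $H$ the subgroup of $P$ fixing all nodes. As $p$ is odd, $H$ also fixes all branches and preserves all components. We may take for $Q$ the image of $H$ in $\mathrm{Aut}(Z)$. Indeed, for $p\geq5$ a nontrivial $p$-group fixing $B_Z$ pointwise forces $Z$ to have genus at least $2$, and it then acts faithfully on $H^0(2K_Z)$.

\emph{Nodes.} For each $P$-orbit $T$ of nodes, choose a tower of $P$-sets $T=T_l\to\cdots\to T_0=\{*\}$ with fibres of size $p$. Then $k_L^{T_{i+1}}/k_L^{T_i}=\bigoplus_{y\in T_i}U_y$. After ordering the summands, each $U_y$ is a piece of dimension $p-1$, with $H$ the subgroup acting trivially on $T_i$. Here $Q$ is trivial, or has order $p$ and acts with a single Jordan block.

Every $1\neq\sigma\in P$ belongs to the group $H$ of some piece on which it acts nontrivially. Applying Lemma \ref{cost} to a product over all pieces, we obtain
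\begin{equation}\label{total}
\sum_Uw(U)\geq d+1-\frac1{e_0}.
\end{equation}

\begin{proposition}\label{pieces}
Let $p\geq11$. Each of these pieces satisfies $w(U)\leq\frac5{12}\Sigma(U)$. If $\overline M$ has at most two negative weights, then also $w(U)\leq\frac5{12}\Sigma^+(U)$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{jordan}(1) only to elements having a Jordan block of size at least $p-2\geq9$. So the second assertion follows from the same proof, using Lemma \ref{jordan}(3). We may assume that $Q\neq1$.

For $U=U_y$ we have $\beta(\sigma)=(p-1)^2/4\geq\frac52(p-1)$, and (\ref{wj}) applies. Let then $U=V_Z$, where $Z$ has genus $h\geq2$. Jordan blocks and ramification may be computed over $\overline{k_L}$. If $2h-2>p$, a free orbit of an element of order $p$ imposes independent conditions on $|2K_Z|$. In that case every $1\neq\sigma\in Q$ has a block of size at least $p$.

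\emph{Case 1: $\#Q=p$.} We need $\beta(\sigma)\geq\frac{12}5(p-1)$. If $2h-2>p$, then $\beta(\sigma)\geq(p^2-1)/4$, which suffices. Otherwise the Hurwitz formula shows that $Z$ is the curve $x^2=y^p-y$, of genus $(p-1)/2$, with $\sigma(y)=y+1$ and unique fixed point $\infty$. A basis of $V_Z$ consists of forms $y^i(dx)^2$ and $xy^i(dx)^2$.

If $B_Z=\{\infty\}$, the blocks have sizes $p-2$ and $(p-3)/2$. If $B_Z=\emptyset$, the sizes are $p-2$ and $(p-5)/2$, and $p=2g+1\geq17$. In both cases
$$\beta(\sigma)\geq\frac{(p-1)(p-3)}4+4\geq\frac{12}5(p-1).$$

For larger groups we first establish the estimate
\begin{equation}\label{largeh}
\beta(\sigma)\geq\frac{53}{10}h\qquad\mbox{whenever } h\geq55.
\end{equation}
Put $n:=\dim V_Z=3h-3+\#B_Z\geq162$, and let $b$ be the number of Jordan blocks of $\sigma$. Take a power of $\sigma$ of order $p$, with quotient of genus $h'$ and local different exponents $d_i$. Computing its invariants by Riemann--Roch on the quotient, we find
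$$b\leq3h'-3+\frac{2\sum d_i+\#B_Z}p=\frac{4h-4+\#B_Z}p+1-h'\leq\frac{4n}{33}+1\leq\frac{2n}{15}.$$
Hence $\beta(\sigma)\geq\frac14(n^2/b-b)\geq\frac95n$, which gives (\ref{largeh}).

\emph{Case 2: $p^2\leq\#Q\leq2ph/(p-1)$.} Then $h\geq55$ and $\#Q\leq\frac{11}5h$. By (\ref{wj}) and (\ref{largeh}), $w(U)\leq\frac{22}{53}\Sigma(U)\leq\frac5{12}\Sigma(U)$.

\emph{Case 3: $\#Q>2ph/(p-1)$.} These are the big actions of Lehr and Matignon \cite{LM}; we derive the structure that we need. Each branch point contributes more than $3/2$ to $(2h-2)/\#Q<1$. So $Z/Q\cong\PP^1$, with a single branch point. Its inertia group is all of $Q$, since otherwise $\PP^1$ would have a connected \'etale cover of degree $p$.

Let $Q=Q_0=Q_1\supset Q_2\supset\cdots$ be the lower ramification groups, cf. \cite{S} Chapter IV. Then $2h=\sum_{i\geq2}(\#Q_i-1)$. Let $\mu\geq2$ be maximal with $Q_\mu=Q_2$, and choose a subgroup $Q'\supset Q_{\mu+1}$ of index $p$ in $Q_2$. It is normal in $Q$. Put $Z':=Z/Q'$ and $\overline Q:=Q/Q'$.

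The group $\overline Q$ has a central subgroup $\langle z\rangle=Q_2/Q'$ with elementary abelian quotient. Its ramification groups satisfy $\overline Q_2=\overline Q_\mu=\langle z\rangle$ and $\overline Q_{\mu+1}=1$. Thus
$$2g(Z')=(p-1)(\mu-1),\qquad 2h\geq(p-1)(\mu-1)\#Q'.$$
The commutator pairing shows that the centre $\overline C$ of $\overline Q$ has index $p^{2s}$ for some $s\geq0$, and lies in an abelian subgroup of order $p^s\#\overline C$. By the Hasse--Arf theorem applied to this subgroup, $p^{s-1}\#\overline C$ divides $\mu-1$. So the preimage $C\subset Q$ of $\overline C$ has order at most $2p^{1-s}h/(p-1)$. It follows that $s\geq1$, and
$$\#C\leq h/5,\qquad h\geq g(Z')\geq(p-1)p^s/2\geq55.$$

Give $U':=H^0(Z',2K_{Z'})\subset U$ the induced filtration, and let $j'$ be the number $j(z)$ computed on $U'$. By (\ref{largeh}) applied to $Z'$, we have $j'\leq\Sigma(U)/(5g(Z'))$.

The space $(z-1)\mathcal F_{j'}(U')$ is a nonzero translation-stable space of functions on the $p$-group $\overline Q$, so it contains the constants. Hence some $\phi\in\mathcal F_{j'}(U')$ satisfies $\phi(\sigma z)=\phi(\sigma)+1$ for all $\sigma$. For $\rho\in\overline Q$, write $\rho^{-1}\sigma\rho=\sigma z^{\chi_\rho(\sigma)}$ with $\chi_\rho(\sigma)\in\mathbb F_p$. Then $\chi_\rho(\sigma)=\phi(\rho^{-1}\sigma\rho)-\phi(\sigma)$, so $\chi_\rho\in\mathcal F_{j'}(U')$.

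The characteristic function of $C$ is a product of $2s$ functions $1-\chi_\rho^{p-1}$. Multiply it by the functions $\phi_\sigma-\phi_\sigma(\sigma)$ used in (\ref{wj}), now only for $1\neq\sigma\in C$. We obtain
$$w(U)\leq2s(p-1)j'+\sum_{1\neq\sigma\in C}j(\sigma)\leq\Bigl(\frac{4s}{5p^s}+\frac1{25}\Bigr)\Sigma(U)\leq\frac5{12}\Sigma(U).$$
This completes the proof.
\end{proof}

\noindent\emph{Proof of Theorem \ref{regular} for $p\geq11$.} By Proposition \ref{tame} we may assume that $P\neq1$. The pieces are distinct quotients of one flag, so $\sum|a_i|\geq\sum_U\Sigma(U)$. Lemma \ref{negative}, Proposition \ref{pieces} and (\ref{total}) give
$$a\geq\sum|a_i|-2d\geq\frac25d+\frac{12}5\Bigl(1-\frac1{e_0}\Bigr).$$
This is at least $1$, unless $e_0=1$ and $d\in\{1,2\}$. In that case there are at most two negative weights by Lemma \ref{negative}. The positive weights then have sum at least $\frac{12}5d$, so $a\geq\frac75d>1$. \hfill$\Box$

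\section{Genus $8$ in characteristic $7$}

\noindent\emph{Proof of Theorem \ref{regular} for $(g,p)=(8,7)$.} Again we may assume that $P\neq1$, and we prove that $a\geq1$. Let $\Lambda$ be the dual graph of $X$. Consider the $16$-dimensional representation
$$H^1(\Lambda,\mathbb Q_2)\oplus\bigoplus_ZH^1(Z,\mathbb Q_2)\oplus H_1(\Lambda,\mathbb Q_2).$$
The group $P$ acts on it faithfully, with rational character. Nontrivial characters therefore occur in Galois orbits of size $6,42,\ldots$. So either $\#P=7$, or $P\cong(\mathbb Z/7)^2$ and exactly two orbits occur, each with multiplicity one.

In the second case, $P$ acts trivially on $H_1(\Lambda)$ and preserves the components of positive genus, since otherwise a nontrivial character would occur twice. So $P$ acts trivially on the stable graph $\Lambda$. By the Hurwitz formula, $P=\langle\sigma_1\rangle\times\langle\sigma_2\rangle$, where $\sigma_i$ acts nontrivially only on a tail $Z_i$ of genus $3$, isomorphic to $x^2=y^7-y$, and $Z_1\neq Z_2$.

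For such a tail $Z$ we use the quotient $H^0(Z,2K_Z+2\infty)$ of $\overline M$. Its Jordan blocks have sizes $6$ and $2$, so
\begin{equation}\label{ranks}
(r_1,\ldots,r_5)=(6,4,3,2,1).
\end{equation}
The sum in Lemma \ref{jordan}(2) equals $16$, $11$, $7$ for $q=0,1,2$ respectively.

\emph{Case 1: $P=\langle\sigma\rangle$ has order $7$.} If $\sigma$ moves a node, or acts nontrivially on a component with $2h-2>7$, then $\overline M$ has a block of size $7$. Otherwise $\sigma$ acts on a tail as above. In all cases the ranks on $\overline M$ are at least those in (\ref{ranks}).

There is at most one negative weight, and $6j(\sigma)\geq d+1-1/e_0$ by (\ref{wj}) and Lemma \ref{cost}. If $e_0=7$, then
$$a\geq11j(\sigma)-d\geq\frac{11}7.$$

If $e_0=1$, we may take $\varpi\in L^P$, and $\OO_L=\OO_{L^P}[y]$ with $d=6v(\sigma y-y)$. Thus $\sigma-1$ maps $\OO_L$ into $\varpi^{ed/6}\OO_L$, and hence maps $\Omega_L$ into $\varpi^{ed/6}\Omega_L$. Filter $\overline M$ using $\Omega_L$ in place of $N$. The new weights are non-negative with sum $a+d$, and $\sigma-1$ raises the new filtration by $d/6$. The argument of Lemma \ref{jordan}(2) gives $a+d\geq16d/6$. Since $d\geq1$, we get $a\geq5/3$.

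\emph{Case 2: $\#P=49$.} The space $\overline M$ surjects onto $\bigoplus_{i=1}^2H^0(Z_i,2K_{Z_i}+2\infty)$. This gives two pieces with $H=P$. Let $j_i$ be the number $j(\sigma_i)$ on the $i$-th piece, labelled so that $j_1\geq j_2$. By (\ref{wj}) and Lemma \ref{cost},
$$6(j_1+j_2)\geq d+1-1/e_0\geq1.$$
There are at most two negative weights. The positive ones therefore have sum at least $\min(11j_1+11j_2,\,7j_1+16j_2)$, and
\begin{equation}\label{last}
a\geq\min(5j_1+5j_2,\ j_1+10j_2)+1-\frac1{e_0}.
\end{equation}
If $e_0>1$, this is at least $1/6+6/7>1$.

Let $e_0=1$. The element $\tau^2$ normalizes $\langle\sigma_2\rangle$, and the fixed field of $\langle\sigma_2,\tau^2\rangle$ has ramification index at most $2$ over $F$. Lemma \ref{cost} over this field, with its normalized valuation, gives $12j_2\geq1$.

If there are two negative weights, then $d\geq2$ by Lemma \ref{negative}. So $j_1+j_2\geq1/3$, and (\ref{last}) gives $a\geq1/3+9/12>1$. If there is at most one, then
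$$a\geq11j_1+16j_2-d\geq5j_1+10j_2\geq\frac{15}{12}.$$
This finishes the proof. \hfill$\Box$

\begin{remark}\label{limits}
Lemma \ref{big} and Propositions \ref{rigid}, \ref{small} and \ref{tame} hold for all odd $p$. To extend Theorem \ref{allg} to $p=3,5,7$, it would suffice to exclude poles of the forms $s_f$ along divisors with $P\neq1$. Our estimates do not do this. For instance, when $p=5$ the tail $x^2=y^5-y$ has blocks of sizes $4$ and $1$. With one negative weight, Lemma \ref{jordan} gives only $3j(\sigma)$, against a cost of $4j(\sigma)$.
\end{remark}

\end{document}
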